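\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,topsep=2pt,itemsep=2pt,parsep=0pt}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\GC}{\textup{(GC)}$_p$}
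\newcommand{\NC}{\textup{(NC)}$_p$}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Network approximation and optimal differentiability of $p$-energy forms with applications to self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kajino and Shimizu proved that a $p$-energy form satisfying $p$-Clarkson's inequality is Fr\'echet differentiable, and derived this inequality from their generalized $p$-contraction property. We show that the forms with this property are exactly the limits of traces of finite weighted graphs, and we determine their order of differentiability. Their first derivative obeys the estimates of the $L^p$-norm with the same constants, and their second variation exists at every point and is a Markovian quadratic form. For $p>2$ they are twice G\^ateaux differentiable everywhere, but in general neither twice Fr\'echet differentiable nor $C^2$ on two-dimensional subspaces. A stronger contraction inequality gives Fr\'echet differentiability of every order less than $p$, which answers a question of Shimizu. Finally, for self-similar forms on continuous functions on post-critically finite sets and on planar generalized Sierpi\'nski carpets, we prove this stronger inequality without assuming Clarkson's inequality, the Markov property or any symmetry.
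\end{abstract}

\section{Introduction}\label{sec:intro}

The functional $\int\abs{\nabla u}^p\,dx$ now has counterparts on many fractals. Herman, Peirone and Strichartz \cite{HPS04} constructed one on the Sierpi\'nski gasket, and Cao, Gu and Qiu \cite{CGQ22} treated post-critically finite (p.-c.f.) self-similar sets. Infinitely ramified sets such as the Sierpi\'nski carpet were reached in \cite{Shi24,Kig23,MS25}. These $p$-energy forms arise as limits and come with no gradient, so their construction does not show whether they can be differentiated; Strichartz and Wong \cite{SW04} worked with subderivatives for this reason. Kajino and Shimizu \cite[Theorem 1.3]{KS} settled the first-order question. They proved that a $p$-energy form $(\E,\F)$ satisfying $p$-Clarkson's inequality is Fr\'echet differentiable, and that
\[
\E(f;g)\coloneqq\frac1p\,\frac{d}{dt}\E(f+tg)\Big|_{t=0}
\]
is locally H\"older continuous in $f$ with exponent $\frac1p\wedge\frac{p-1}{p}$. They obtained Clarkson's inequality from a general contraction property, \GC, which they verified for suitable versions of the constructions above.

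Two questions were left. The first is which functionals satisfy \GC; for $p\neq2$ no characterization by simpler conditions was known \cite[Section 2]{KS.survey}. The second is what happens beyond the first derivative. Shimizu \cite{Shi26} recently proved higher-order differentiability for Korevaar--Schoen forms \cite{KS.lim}, using their explicit description as pointwise limits of double integrals. He asked whether some natural functional inequality guarantees higher-order Fr\'echet differentiability, as Clarkson's inequality does at first order. The purpose of this article is to answer both questions, and to remove Clarkson's inequality from the hypotheses on a large class of self-similar sets.

Fix $p\in(1,\infty)$, a measure space $(X,\mathcal B,m)$, a linear subspace $\F$ of the space $L^0(X,m)$ of classes of measurable functions, and a $p$-homogeneous functional $\E\colon\F\to[0,\infty)$. The pair $(\E,\F)$ is a \emph{$p$-energy form} if $\E^{1/p}$ is a seminorm. We adjoin a point $\partial$ to $X$, set $X_\partial\coloneqq X\cup\{\partial\}$, and extend functions by $0$ at $\partial$. We call $\F$ \emph{Lipschitz stable} if $T(u)\in\F$ for all $u\in\F^n$ and all Lipschitz $T\colon\R^n\to\R$ with $T(0)=0$.

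\begin{defn}[Contraction properties]\label{defn:contr}
Let $\F$ be Lipschitz stable.
\begin{enumerate}[(1)]
\item (\cite[Definition 2.2]{KS}) $(\E,\F)$ has the \emph{generalized $p$-contraction property} \GC\ if and only if
\begin{equation}\label{e:GC}
\bigl\lVert\bigl(\E(T_l(u))^{1/p}\bigr)_{l=1}^{n_2}\bigr\rVert_{q_2}\le\bigl\lVert\bigl(\E(u_k)^{1/p}\bigr)_{k=1}^{n_1}\bigr\rVert_{q_1}
\end{equation}
whenever $u\in\F^{n_1}$, $0<q_1\le p\le q_2\le\infty$, and $T\colon\R^{n_1}\to\R^{n_2}$ satisfies $T(0)=0$ and $\norm{T(x)-T(y)}_{q_2}\le\norm{x-y}_{q_1}$ for all $x,y$.
\item $(\E,\F)$ has the \emph{normal $p$-contraction property} \NC\ if and only if $\sum_l\E(v_l)\le\sum_k\E(u_k)$ whenever $u\in\F^{n_1}$ and $v\in\F^{n_2}$ have versions with
\begin{equation}\label{e:NC}
\norm{v(x)-v(y)}_p\le\norm{u(x)-u(y)}_p\quad\text{for all }x,y\in X_\partial.
\end{equation}
\end{enumerate}
\end{defn}

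In (2) the contraction sending $u(x)$ to $v(x)$ need only be defined on the range of $u$. For $p=2$ this makes no difference, by Kirszbraun's theorem.

Our first result identifies the two classes. A \emph{network} is a finite weighted graph with some of its vertices in $X_\partial$, and its energy is minimized over the values at the other, \emph{interior}, vertices (Definition \ref{defn:net}).

\begin{thm}[Theorem \ref{thm:char}]\label{thm:intro-char}
Let $\F$ be Lipschitz stable. Then \GC\ holds if and only if \eqref{e:GC} holds for $q_1=q_2=p$, and if and only if $\E$ is a limit of energies of networks. Moreover, \NC\ holds if and only if $\E$ is a limit of energies of networks without interior vertices. In particular, \NC\ implies \GC.
\end{thm}

Thus every closed relation among finitely many energies that holds for all networks holds for all forms with \GC. On a finite set, the $p$-resistance forms of \cite{KS} turn out to be exactly the class $\mathcal Q_p$ of \cite{CGQ22} (Corollary \ref{cor:finite}). The proof is a duality argument for Lipschitz extensions, of the kind used by Ball \cite{Bal92}. Its linear ancestors are the descriptions of subspaces of $L^p$ by Lindenstrauss and Pe\l czy\'nski \cite{LP68} and of subspaces of quotients of $L^p$ by Kwapie\'n \cite{Kwa72} and Hernandez \cite{Her83}.

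The main result is the following improvement of the differentiability theorem of \cite{KS} for forms with \GC. No topology on $X$ and no completeness of $\F$ is assumed.

\begin{thm}[Theorems \ref{thm:first}, \ref{thm:second}, \ref{thm:gateaux} and Examples \ref{ex:C2}, \ref{ex:frechet}]\label{thm:intro-diff}
Assume \GC, and let $f,f_1,f_2,g\in\F$.
\begin{enumerate}[\upshape(a)]
\item With $M\coloneqq(\E(f_1)\vee\E(f_2))^{1/p}$ and $\delta\coloneqq\E(f_1-f_2)^{1/p}$,
\begin{equation}\label{e:holder}
\abs{\E(f_1;g)-\E(f_2;g)}\le
\begin{cases}
2^{2-p}\,\delta^{p-1}\,\E(g)^{1/p}&\text{if }p\le2,\\
(p-1)M^{p-2}\,\delta\,\E(g)^{1/p}&\text{if }p\ge2.
\end{cases}
\end{equation}
The exponents and the constants are best possible.
\item The \emph{second variation}
\begin{equation}\label{e:secondvar}
\E_f(g)\coloneqq\lim_{t\to0}\frac{\E(f+tg)-\E(f)-pt\,\E(f;g)}{\binom p2t^2}
\end{equation}
exists in $[0,\infty]$, and $\E_f$ is a Markovian quadratic form on $\{\E_f<\infty\}$.
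\item If $p>2$, then $\E_f(g)\le\E(f)^{(p-2)/p}\E(g)^{2/p}$, and the map $f\mapsto\E(f;\cdot)$ is G\^ateaux differentiable in the dual norm at every point, with derivative $(p-1)\E_f(\cdot,\cdot)$.
\item For every $p>2$ there is a form with \GC\ that is not twice Fr\'echet differentiable, and there is one that is not $C^2$ on some two-dimensional subspace.
\end{enumerate}
\end{thm}

The exponents in (a) were already noted in \cite[Remark 3.8]{KS}, as a consequence of Hanner's inequality and of work of Xu and Roach \cite{XR91}; the constants and (b)--(d) are the new points. Parts (a)--(c) apply to all the forms of \cite[Section 8]{KS} and to their self-similar energy measures (Corollary \ref{cor:em}). Clarkson's inequality cannot replace \GC\ here. For $p>2$ it allows no H\"older exponent above $\frac1{p-1}$, even for strongly local Markovian forms (Example \ref{ex:clarkson}).

By (d), \GC\ is not the inequality that Shimizu asked for. The stronger property is.

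\begin{thm}[Theorem \ref{thm:higher}]\label{thm:intro-higher}
If \NC\ holds, then $\E$ is of class $C^{\lceil p\rceil-1}$ in the Fr\'echet sense, and it is a polynomial if $p$ is an even integer.
\end{thm}

Double integrals of $\abs{u(x)-u(y)}^p$ and their pointwise limits satisfy \NC, so this contains the smoothness of Korevaar--Schoen forms proved in \cite{Shi26}.

In the last part we turn to self-similar sets. There we require only self-similarity, lower semicontinuity, and bounds up to a constant for oscillations and for products (Assumption \ref{assum:ss}). Clarkson's inequality, uniform convexity, the Markov property and symmetry are not assumed.

\begin{thm}[Theorem \ref{thm:ss}]\label{thm:intro-ss}
Let $(\E,\F)$ be a self-similar $p$-energy form with weights $\rho_i>1$ that satisfies Assumption \ref{assum:ss}. Suppose that the underlying set is p.-c.f., or that $p\le2$, or that $p>2$ and $\sum_i\rho_i^{-2/(p-2)}<1$. Then \NC\ holds. In particular, $\E$ satisfies \GC\ and $p$-Clarkson's inequality, and is of class $C^{\lceil p\rceil-1}$.
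\end{thm}

This covers the form built from \emph{any} eigenform with weights greater than one on a p.-c.f.\ set, so for such weights the forms of \cite{HPS04,CGQ22} are differentiable without modification. It also covers every generalized Sierpi\'nski carpet of Hausdorff dimension at most two, for $p$ above its Ahlfors regular conformal dimension (Example \ref{ex:ss}). The strict inequality cannot be replaced by $\le$ (Remark \ref{rmk:square}).

The key step is that energy densities have rank one. For $p=2$ this is the statement that the martingale dimension is one, which goes back to Kusuoka \cite{Kus89} and Hino \cite{Hin13}; our argument for p.-c.f.\ sets adapts Hino's blow-up method. For the standard Sierpi\'nski carpet and all $p>1$, Yang \cite{Yan26} proved the rank one property of the form of \cite{MS25}, and deduced uniqueness among symmetric, uniformly convex, Markovian self-similar forms. On carpets our condition on the weights is the dimension inequality that he uses. Our argument in that case follows the lower semicontinuity method of Eriksson-Bique and Murugan \cite{EM25}, with a covering lemma of Alberti, Cs\"ornyei and Preiss \cite{ACP05}. We do not know whether Theorem \ref{thm:intro-ss} holds on all generalized carpets; there the rank one property is open even for $p=2$ \cite{EM26}.

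Section \ref{sec:net} proves the characterization and derives from it a representation of $\E$ in a quotient of $L^p$. Section \ref{sec:diff} uses the representation to study derivatives, Section \ref{sec:ex} gives the counterexamples, and Section \ref{sec:ss} treats self-similar forms.

\begin{notation}
We write $p'\coloneqq p/(p-1)$, $\gamma_r(a)\coloneqq\abs a^{r-2}a$ with $\gamma_r(0)\coloneqq 0$, and $\gamma\coloneqq\gamma_p$. The $\ell^r$- and $L^r$-norms are both denoted by $\norm\cdot_r$, and the Euclidean norm by $\abs\cdot$. Derivatives of $\E$ refer to the normed space $(\F/\E^{-1}(0),\E^{1/p})$. Numbers of statements in \cite{KS} are those of the version of November 2026.
\end{notation}

\section{Contraction properties and finite networks}\label{sec:net}

In this section we prove Theorem \ref{thm:intro-char}. We keep the setting of Definition \ref{defn:contr} and assume that $\F$ is Lipschitz stable.

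\begin{defn}[Network]\label{defn:net}
A \emph{network} on a set $Y$ consists of a non-empty finite set $V\subseteq Y$, a finite set $\widetilde V\supseteq V$, and weights $c_{xy}\ge0$ for $x,y\in\widetilde V$. The points of $\widetilde V\setminus V$, regarded as new points, are its \emph{interior vertices}. Its \emph{energy} is
\[
Q(u)\coloneqq\min\Bigl\{\sum_{x,y\in\widetilde V}c_{xy}\abs{w(x)-w(y)}^p\Bigm| w\in\R^{\widetilde V},\ w|_V=u|_V\Bigr\},\qquad u\in\R^Y.
\]
Let $\Net(Y)$ be the set of these energies, and $\Net_0(Y)$ the subset coming from networks with $\widetilde V=V$. For $\mathcal C\in\{\Net(X_\partial),\Net_0(X_\partial)\}$, we say that $\E$ is a \emph{limit of $\mathcal C$} if and only if, for any versions $f_1,\dots,f_n$ of elements of $\F$, the vector $(\E(f_j))_{j=1}^n$ lies in the closure of $\{(Q(f_j))_{j=1}^n\mid Q\in\mathcal C\}$.
\end{defn}

Both $\Net(Y)$ and $\Net_0(Y)$ are convex cones: to add two energies, superpose the networks and keep their interior vertices disjoint. The next lemma shows that interior vertices account for every obstruction to Lipschitz extension.

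\begin{lem}\label{lem:ext}
Let $Y\neq\emptyset$, and let $u\colon Y\to\R^{n_1}$ and $v\colon Y\to\R^{n_2}$ satisfy
\begin{equation}\label{e:dom}
\sum_lQ(v_l)\le\sum_kQ(u_k)\quad\text{for all }Q\in\Net(Y).
\end{equation}
Then $v=T\circ u$ for some $T\colon\R^{n_1}\to\R^{n_2}$ that is $1$-Lipschitz for the $\ell^p$-norms.
\end{lem}

\begin{proof}
Networks with a single edge give $\norm{v(x)-v(y)}_p\le\norm{u(x)-u(y)}_p$. Hence $T_0(u(x))\coloneqq v(x)$ defines a map on $u(Y)$. Fix $a\in u(Y)$. Let $\widetilde V\subseteq\R^{n_1}$ be a finite set containing $a$, put $A\coloneqq\widetilde V\cap u(Y)$, and let $\mathcal T$ be the affine space of maps $\tau\colon\widetilde V\to\R^{n_2}$ that agree with $T_0$ on $A$. We claim that $\mathcal T$ contains a $1$-Lipschitz map.

Consider
\[
\mathcal K\coloneqq\bigl\{b\in\R^{\widetilde V\times\widetilde V}\bigm|\text{for some }\tau\in\mathcal T,\ b_{xy}\ge\norm{\tau(x)-\tau(y)}_p^p\text{ for all }x,y\bigr\}.
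\]
This set is convex. It is closed, because $\tau(a)$ is fixed and so a bound on $b$ is a bound on $\tau$. If the claim fails, then $(\norm{x-y}_p^p)_{x,y}\notin\mathcal K$, and separation gives $(c_{xy})$ with
\[
\sum_{x,y}c_{xy}\norm{x-y}_p^p<\inf_{b\in\mathcal K}\sum_{x,y}c_{xy}b_{xy}.
\]
Since the entries of $b\in\mathcal K$ can be increased at will, $c_{xy}\ge0$. Choose $V\subseteq Y$ that $u$ maps bijectively onto $A$, identify $V$ with $A$, and let $Q\in\Net(Y)$ be the energy of $(V,\widetilde V,c)$. The right side above equals $\sum_lQ(v_l)$, as the coordinates of $\tau$ can be minimized separately. The left side is at least $\sum_kQ(u_k)$, as the $k$-th coordinate function on $\widetilde V$ extends $u_k|_V$. This contradicts \eqref{e:dom} and proves the claim.

Now work in the product, over $x\in\R^{n_1}$, of the closed balls of centre $T_0(a)$ and radius $\norm{x-a}_p$. This product is compact. The conditions $\norm{T(x)-T(y)}_p\le\norm{x-y}_p$ for $x,y\in\R^{n_1}$ and $T(x)=T_0(x)$ for $x\in u(Y)$ are closed, and by the claim any finitely many of them can be met. So all of them can be met.
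\end{proof}

\begin{thm}\label{thm:char}
The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $(\E,\F)$ satisfies \GC;
\item the requirement in \GC\ holds for $q_1=q_2=p$;
\item $\E$ is a limit of $\Net(X_\partial)$.
\end{enumerate}
Moreover, \NC\ holds if and only if $\E$ is a limit of $\Net_0(X_\partial)$.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Suppose that (c) fails for $f_1,\dots,f_n$. Separating a point from a closed convex cone, we find $\lambda\in\R^n$ with
\[
\sum_j\lambda_j\E(f_j)>0\ge\sum_j\lambda_jQ(f_j)\quad\text{for all }Q\in\Net(X_\partial).
\]
Let $v$ list the functions $\lambda_j^{1/p}f_j$ with $\lambda_j>0$. Let $u$ list the zero function and the functions $\abs{\lambda_j}^{1/p}f_j$ with $\lambda_j<0$. Then \eqref{e:dom} holds on $X_\partial$, while $\sum_l\E(v_l)>\sum_k\E(u_k)$. Lemma \ref{lem:ext} gives a $1$-Lipschitz $T$ with $v=T\circ u$, and evaluation at $\partial$ gives $T(0)=0$. So (b) fails.

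To deduce (a) from (c), it suffices to check \eqref{e:GC} for each $Q\in\Net(X_\partial)$ and pass to the limit. Let $w_k\in\R^{\widetilde V}$ attain $Q(u_k)$ and put $w=(w_k)_k$. Then $T_l(w)$ is admissible for $Q(T_l(u))$. By Minkowski's integral inequality, used once with $p\le q_2$ and once with $q_1\le p$,
\begin{align*}
\bigl\lVert(Q(T_l(u))^{1/p})_l\bigr\rVert_{q_2}^p
&\le\sum_{x,y}c_{xy}\norm{T(w(x))-T(w(y))}_{q_2}^p\\
&\le\sum_{x,y}c_{xy}\norm{w(x)-w(y)}_{q_1}^p
\le\bigl\lVert(Q(u_k)^{1/p})_k\bigr\rVert_{q_1}^p.
\end{align*}

For the last assertion, note that \eqref{e:NC} is equivalent to $\sum_lQ(v_l)\le\sum_kQ(u_k)$ for all $Q\in\Net_0(X_\partial)$. Hence limits of $\Net_0(X_\partial)$ satisfy \NC, and the converse follows from the same separation argument.
\end{proof}

A $p$-resistance form on a finite set $V$ is a functional on $\R^V$ that satisfies \GC\ and vanishes exactly on the constants. The class $\mathcal Q_p(V)$ of \cite{CGQ22} consists of the locally uniform limits of energies of connected networks containing $V$ that vanish exactly on the constants. Its elements are $p$-resistance forms \cite[Proposition 8.36]{KS}. We obtain the converse.

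\begin{cor}\label{cor:finite}
Every $p$-resistance form $\E$ on a finite set $V$ belongs to $\mathcal Q_p(V)$.
\end{cor}

\begin{proof}
Repeat the proof that (b) implies (c), with $\Net(V)$ in place of $\Net(V_\partial)$. Now $T(0)$ need not vanish, but we may use $T-T(0)$, because $\E^{1/p}$ is a seminorm vanishing on constants. Hence some sequence $Q_j\in\Net(V)$ converges to $\E$ on $\mathbb Q^V$. The functions $Q_j^{1/p}$ are seminorms that are bounded on a basis, so the convergence is locally uniform. We make the networks connected by adding to them any missing points of $V$ and then adding a sufficiently small constant to all weights.
\end{proof}

The analysis in the next section rests on the following representation.

\begin{prop}\label{prop:rep}
If \GC\ holds, then there are a measure $\mu$, a closed subspace $N$ of $L^p(\mu)$, and a linear map $J\colon\F\to L^p(\mu)/N$ with $\E(f)=\norm{Jf}^p$ for all $f\in\F$. If \NC\ holds, we may take $N=\{0\}$.
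\end{prop}

\begin{proof}
Using a Hamel basis, choose versions of the elements of $\F$ in a linear way. For each pair $i=(P,\varepsilon)$, with $P\subseteq\F$ finite and $\varepsilon>0$, Theorem \ref{thm:char} gives a network $(V,\widetilde V,c)$ whose energy $Q_i$ is within $\varepsilon$ of $\E$ on $P$. Put $Y_i\coloneqq\ell^p(\widetilde V\times\widetilde V)$ and $D_iw\coloneqq(c_{xy}^{1/p}(w(x)-w(y)))_{x,y}$, and define
\[
N_i\coloneqq\{D_iw\mid w|_V=0\},\qquad J_if\coloneqq\{D_iw\mid w|_V=f|_V\}\in Y_i/N_i .
\]
Then $\norm{J_if}^p=Q_i(f)\to\E(f)$ along the directed set of indices.

Take an ultrafilter containing the tails of this directed set. The ultraproduct of the $Y_i$ is linearly isometric to some $L^p(\mu)$ \cite{DK72,Hei80}, and the ultraproduct $N$ of the $N_i$ is a closed subspace of it. Let $Jf$ be the set of classes of bounded families $(z_i)$ with $z_i\in J_if$ for all $i$ in some member of the ultrafilter. This is a coset of $N$, it depends linearly on $f$, and its norm is $\lim_i\norm{J_if}$. If there are no interior vertices, then $N_i=\{0\}$ for all $i$.
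\end{proof}

\section{Differentiability of \texorpdfstring{$p$}{p}-energy forms}\label{sec:diff}

In this section we assume \GC\ and fix $\mu,N,J$ as in Proposition \ref{prop:rep}. Apart from the Markov property in Theorem \ref{thm:second}, only this representation is used.

We regard $Jf$ as a closed affine subset of $L^p(\mu)$ and write $h_f$ for its unique element of least norm. By minimality,
\begin{equation}\label{e:orth}
\int\gamma(h_f)\,y\,d\mu=0\quad\text{for all }y\in N.
\end{equation}
Set $R(a,b)\coloneqq\abs{a+b}^p-\abs a^p-p\gamma(a)b$. There are $c,C>0$ depending only on $p$ such that
\begin{equation}\label{e:elem}
\begin{gathered}
c(\abs a+\abs b)^{p-2}b^2\le R(a,b)\le C(\abs a+\abs b)^{p-2}b^2,\\
\abs{\gamma(a+b)-\gamma(a)}\le C(\abs a+\abs b)^{p-2}\abs b;
\end{gathered}
\end{equation}
by homogeneity it is enough to check this for $a\in\{0,1\}$. For $t\ne0$ we have $J(f+tg)=h_f+tJg$. By \eqref{e:orth}, $\int\gamma(h_f)z\,d\mu$ is the same for all $z\in Jg$, and by \eqref{e:elem}, $\int R(h_f,tz)\,d\mu=o(t)$ for each such $z$. Therefore
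\begin{gather}
\E(f;g)=\int\gamma(h_f)\,z\,d\mu\quad\text{for any }z\in Jg,\label{e:first}\\
\E(f+tg)-\E(f)-pt\,\E(f;g)=\min_{z\in Jg}\int R(h_f,tz)\,d\mu.\label{e:remainder}
\end{gather}

\subsection{Sharp estimates for the first derivative}

\begin{thm}\label{thm:first}
Let $f_1,f_2,g\in\F$, and let $M,\delta$ be as in Theorem \ref{thm:intro-diff}. Then \eqref{e:holder} holds. If $M>0$, then also
\begin{equation}\label{e:mono}
\E(f_1;f_1-f_2)-\E(f_2;f_1-f_2)\ge
\begin{cases}
(p-1)M^{p-2}\delta^2&\text{if }p\le2,\\
2^{2-p}\delta^p&\text{if }p\ge2.
\end{cases}
\end{equation}
All four constants are best possible.
\end{thm}

\begin{proof}
For $a,b\in L^r(\mu)$, not both zero, we have the classical inequalities
\begin{equation}\label{e:Lr}
\int(\gamma_r(a)-\gamma_r(b))(a-b)\,d\mu\ge
\begin{cases}
(r-1)(\norm a_r\vee\norm b_r)^{r-2}\norm{a-b}_r^2&\text{if }1<r\le2,\\
2^{2-r}\norm{a-b}_r^r&\text{if }r\ge2.
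\end{cases}
\end{equation}
The second holds pointwise. For the first, write the left side as
\[
(r-1)\int_0^1\!\int\abs{b+s(a-b)}^{r-2}(a-b)^2\,d\mu\,ds
\]
and apply the reverse H\"older inequality.

We may assume $M>0$. Put $h_i\coloneqq h_{f_i}$ and
\[
D\coloneqq\norm{\gamma(h_1)-\gamma(h_2)}_{p'},\qquad P\coloneqq\int(\gamma(h_1)-\gamma(h_2))(h_1-h_2)\,d\mu.
\]
By \eqref{e:first}, $P$ is the left side of \eqref{e:mono}. Since $\norm{h_1-h_2}_p\ge\delta$, \eqref{e:mono} follows from \eqref{e:Lr} with $r=p$.

By \eqref{e:orth} we may replace $h_1-h_2$ by $h_{f_1-f_2}$ in $P$, so $P\le D\delta$. Now apply \eqref{e:Lr} with $r=p'$ to $\gamma(h_1)$ and $\gamma(h_2)$, noting that $\gamma_{p'}\circ\gamma$ is the identity. If $p\le2$, we get $2^{2-p'}D^{p'}\le D\delta$, so $D\le2^{2-p}\delta^{p-1}$. If $p\ge2$, we get $(p'-1)M^{2-p}D^2\le D\delta$, so $D\le(p-1)M^{p-2}\delta$. The left side of \eqref{e:holder} is at most $D\,\E(g)^{1/p}$ by \eqref{e:first}, which proves \eqref{e:holder}.

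For optimality, take $\E(u)=\abs{u(1)-u(2)}^p$ on two points, and let $f_2=-f_1$ or $f_2\to f_1$.
\end{proof}

\subsection{The second variation}

Fix $f\in\F$ and write $h\coloneqq h_f$. For $z\in L^p(\mu)$ and $t\neq0$, define
\[
I_t(z)\coloneqq\frac1{\binom p2t^2}\int R(h,tz)\,d\mu,\qquad I_0(z)\coloneqq\int\abs h^{p-2}z^2\,d\mu.
\]
If $p<2$, the last integrand is $\infty$ on $\{h=0,z\ne0\}$ and $0$ on $\{h=0,z=0\}$. By \eqref{e:remainder}, the quotient in \eqref{e:secondvar} is
\[
\Delta_t(g)\coloneqq\min_{z\in Jg}I_t(z),
\]
and the minimum is attained at $z_t\coloneqq(h_{f+tg}-h)/t$. We show that the minimum commutes with the limit $t\to0$. The argument is one of epi-convergence of second difference quotients, in the spirit of Rockafellar \cite{Roc90}.

\begin{thm}\label{thm:second}
For every $g\in\F$, the limit $\E_f(g)=\lim_{t\to0}\Delta_t(g)$ exists and equals $\inf_{z\in Jg}I_0(z)$. Moreover:
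\begin{enumerate}[\upshape(a)]
\item $\{\E_f<\infty\}$ is a linear subspace on which $\E_f$ is a non-negative quadratic form, and $\E_f(f)=\E(f)$.
\item $\E_f(g)\le\E(f)^{(p-2)/p}\E(g)^{2/p}$ if $p\ge2$. The reverse inequality holds if $p\le2$ and $\E(f)>0$.
\item \textup{(Markov property)} $\E_f(\varphi(g))\le\E_f(g)$ for every $1$-Lipschitz $\varphi\colon\R\to\R$ with $\varphi(0)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $p=2$ we have $I_t=I_0$, so in proving the formula for the limit we assume $p\neq2$. If $z\in L^p(\mu)$ and $I_0(z)<\infty$, then $I_t(z)\to I_0(z)$ by \eqref{e:elem} and dominated convergence. The dominating function is a multiple of $(\abs h+\abs z)^{p-2}z^2$ if $p>2$, and of $\abs h^{p-2}z^2$ if $p<2$. Hence $\limsup_{t\to0}\Delta_t(g)\le\inf_{Jg}I_0$.

For the lower bound, let $t\to0$ along a sequence on which $\Delta_t(g)$ tends to a finite limit $\lambda$. Given $\varepsilon\in(0,1)$, choose $\eta>0$ such that $R(a,b)\ge(1-\varepsilon)\binom p2\abs a^{p-2}b^2$ whenever $a\ne0$ and $\abs b\le\eta\abs a$. Let
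\[
G_t\coloneqq\{h\ne0,\ \abs{tz_t}\le\eta\abs h\},\qquad B_t\coloneqq\{h\neq0\}\setminus G_t,
\]
and let $\kappa$ be the finite measure $\abs h^p\,d\mu$. Then
\begin{equation}\label{e:trunc}
\Delta_t(g)\ge(1-\varepsilon)I_0(z_t\one_{G_t}).
\end{equation}

\emph{Case $p>2$.} Let $H\coloneqq L^2(\abs h^{p-2}d\mu)$, so that $I_0=\norm\cdot_H^2$. By \eqref{e:elem}, $(z_t)$ is bounded in $H$. Along a subsequence it converges weakly to some $z$, which lies in the $H$-closure of the convex set $Jg$. We have $\kappa(B_t)\le\eta^{-2}t^2I_0(z_t)\to0$. For each $y\in H$, the finite measure $\abs h^{p-2}y^2d\mu$ is absolutely continuous with respect to $\kappa$, so $y\one_{B_t}\to0$ in $H$. Therefore $z_t\one_{G_t}$ also converges weakly to $z$, and \eqref{e:trunc} gives $\lambda\ge(1-\varepsilon)\norm z_H^2\ge(1-\varepsilon)\inf_{Jg}I_0$.

\emph{Case $p<2$.} By H\"older's inequality and \eqref{e:elem},
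\[
\norm{z_t}_p^2\le C\,I_t(z_t)\bigl(\norm h_p+\norm{tz_t}_p\bigr)^{2-p}.
\]
Since $tz_t=h_{f+tg}-h$ is bounded in $L^p(\mu)$, so is $z_t$. Along a subsequence it converges weakly in $L^p(\mu)$ to some $z\in Jg$. We have
\[
\int_{\{h=0\}}\abs{z_t}^p\,d\mu\le\tbinom p2\abs t^{2-p}\Delta_t(g)\to0,\qquad\kappa(B_t)\le\eta^{-p}\norm{tz_t}_p^p\to0.
\]
As before, $y\one_{B_t}\to0$ in $L^{p'}(\mu)$ for each $y\in L^{p'}(\mu)$, so $z_t\one_{G_t}$ converges weakly to $z$. The functional $I_0$ is convex, and lower semicontinuous on $L^p(\mu)$ by Fatou's lemma. Hence it is weakly lower semicontinuous, and \eqref{e:trunc} gives $\lambda\ge(1-\varepsilon)I_0(z)\ge(1-\varepsilon)\inf_{Jg}I_0$.

Letting $\varepsilon\downarrow0$ proves the formula. It exhibits $\E_f^{1/2}$ as the pull-back of a quotient seminorm of the semi-inner product space $\{I_0<\infty\}$, so $\E_f$ is quadratic. The identity $\E_f(f)=\E(f)$ follows from homogeneity. Part (b) is H\"older's inequality, or its reverse, applied to $I_0$.

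For (c), the quantity $\abs{s+r}^p+\abs{s-r}^p$ is non-decreasing in $\abs r$. Hence the map $(s+r,s-r)\mapsto(s+t\varphi(r/t),s-t\varphi(r/t))$ is $1$-Lipschitz for the $\ell^p$-norm. Applying \GC\ to $(f+tg,f-tg)$ gives
\[
\Delta_t(\varphi(g))+\Delta_{-t}(\varphi(g))\le\Delta_t(g)+\Delta_{-t}(g),
\]
and we let $t\to0$.
\end{proof}

We write $\E_f(\cdot,\cdot)$ for the symmetric bilinear form associated with $\E_f$.

\begin{thm}\label{thm:gateaux}
Let $p>2$ and $f,g\in\F$. Then
\[
\lim_{t\to0}\ \sup_{k\in\F,\ \E(k)\le1}\Bigl|\frac{\E(f+tg;k)-\E(f;k)}t-(p-1)\E_f(g,k)\Bigr|=0.
\]
In particular, $\E$ is twice differentiable at every point of every finite-dimensional subspace of $\F$.
\end{thm}

\begin{proof}
Let $H$ be as above, and let $z_*$ be the element of least norm in the $H$-closure of $Jg$. It is orthogonal to $N$ in $H$. Hence $\E_f(g,k)=\int\abs h^{p-2}z_*y\,d\mu$ for $y\in Jk$, and $I_0(z)-\E_f(g)=\norm{z-z_*}_H^2$ for $z\in Jg$. Put $h_t\coloneqq h_{f+tg}$. By \eqref{e:first}, it suffices to prove that
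\begin{equation}\label{e:flux}
t^{-1}(\gamma(h_t)-\gamma(h))\to(p-1)\abs h^{p-2}z_*\quad\text{in }L^{p'}(\mu).
\end{equation}
We shall use H\"older's inequality in the form
\begin{equation}\label{e:weighted}
\bigl\lVert\abs a^{p-2}y\bigr\rVert_{p'}^2\le\norm a_p^{p-2}\int\abs a^{p-2}y^2\,d\mu.
\end{equation}

Fix $z\in Jg$ and put $\tilde h_t\coloneqq h+tz$. Then $\tilde h_t-h_t\in N$, so \eqref{e:orth} for $h_t$ gives
\[
\int R(h_t,\tilde h_t-h_t)\,d\mu=\norm{\tilde h_t}_p^p-\norm{h_t}_p^p=\tbinom p2t^2\bigl(I_t(z)-\Delta_t(g)\bigr).
\]
By Theorem \ref{thm:second}, $I_t(z)-\Delta_t(g)\to\norm{z-z_*}_H^2$. Combining this with \eqref{e:elem}, and with \eqref{e:weighted} for $a=\abs{h_t}+\abs{\tilde h_t-h_t}$, we obtain
\[
\limsup_{t\to0}\abs t^{-1}\norm{\gamma(\tilde h_t)-\gamma(h_t)}_{p'}\le C\norm h_p^{(p-2)/2}\norm{z-z_*}_H,
\]
where $C$ depends only on $p$. By dominated convergence, $t^{-1}(\gamma(\tilde h_t)-\gamma(h))\to(p-1)\abs h^{p-2}z$ in $L^{p'}(\mu)$. By \eqref{e:weighted},
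\[
\bigl\lVert\abs h^{p-2}(z-z_*)\bigr\rVert_{p'}\le\norm h_p^{(p-2)/2}\norm{z-z_*}_H.
\]
Since $\norm{z-z_*}_H$ can be made arbitrarily small, \eqref{e:flux} follows.

The last assertion holds because $f\mapsto\E(f;\cdot)$ is locally Lipschitz by \eqref{e:holder}, and a locally Lipschitz, G\^ateaux differentiable map on a finite-dimensional space is Fr\'echet differentiable.
\end{proof}

\subsection{Energy measures and derivatives of higher order}

The next corollary applies to the self-similar energy measures of a self-similar form with \GC\ \cite[Proposition 5.10]{KS}.

\begin{cor}\label{cor:em}
Let $\{\Gamma\langle f\rangle\}_{f\in\F}$ be finite measures on a $\sigma$-algebra such that $(\Gamma\langle\cdot\rangle(A),\F)$ satisfies \GC\ for each measurable $A$. Then Theorems \ref{thm:first}, \ref{thm:second} and \ref{thm:gateaux} hold for each $\Gamma\langle\cdot\rangle(A)$. If $p\ge2$, the second variation $\Gamma_f\langle g\rangle(A)$ is a finite measure in $A$.
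\end{cor}

\begin{proof}
Only the last assertion needs proof. The set function $\Gamma_f\langle g\rangle$ is a limit of additive set functions, so it is finitely additive. It is countably additive because $\Gamma_f\langle g\rangle(A)\le\Gamma\langle f\rangle(A)^{(p-2)/p}\Gamma\langle g\rangle(A)^{2/p}$.
\end{proof}

\begin{thm}\label{thm:higher}
Assume \NC\ and let $k\coloneqq\lceil p\rceil-1$. Then $\E$ is of class $C^k$, and $D^k\E$ is H\"older continuous with exponent $p-k$ on bounded sets. If $p$ is an even integer, $\E$ is a continuous homogeneous polynomial of degree $p$.
\end{thm}

\begin{proof}
The function $\norm\cdot_p^p$ on $L^p(\mu)$ has these properties \cite{BF66,Sun67}. By Proposition \ref{prop:rep}, $\E$ is its composition with a linear isometry.
\end{proof}

\section{Optimality of the differentiability results}\label{sec:ex}

In this section we prove Theorem \ref{thm:intro-diff}(d) and examine Clarkson's inequality by itself. Let $I$ be a finite or countable set, and give $X=(0,1)^I$ the product Lebesgue measure. Let $\F$ consist of the functions that depend on finitely many coordinates and belong to $W^{1,p}$ in those coordinates. If $\Lambda^{1/p}$ is a seminorm on the finitely supported vectors of $\R^I$, we set
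\[
\E^\Lambda(u)\coloneqq\int_X\Lambda(\nabla u)\,dx,\qquad u\in\F.
\]
The restriction of $\E^\Lambda$ to linear functions is $\Lambda$ itself.

\begin{lem}\label{lem:local}
Let $B\colon L^p(\mu)\to\R^I$ be a linear map whose range contains the finitely supported vectors, and let $\Lambda(\xi)\coloneqq\inf\{\norm z_p^p\mid Bz=\xi\}$. Then $(\E^\Lambda,\F)$ satisfies \GC.
\end{lem}

\begin{proof}
Let $A=(A_{lk})$ be a matrix of norm at most one from $\ell^p$ to $\ell^p$. Applying $A$ pointwise to functions $z_k$ with $Bz_k=\xi_k$ shows that
\[
\sum_l\Lambda\Bigl(\sum_kA_{lk}\xi_k\Bigr)\le\sum_k\Lambda(\xi_k).
\]
By the chain rule, $\sum_l\E^\Lambda(T_l(u))\le\sum_k\E^\Lambda(u_k)$ for every smooth $1$-Lipschitz $T$. For a general $1$-Lipschitz $T$ with mollifications $T^j$, the functions $T^j(u)$ converge weakly in $W^{1,p}$ to $T(u)$, and the convex integral is weakly lower semicontinuous. So Theorem \ref{thm:char}(b) holds.
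\end{proof}

\begin{example}[Discontinuous second derivative]\label{ex:C2}
Let $p>2$, $q\coloneqq p'$ and $I=\{1,2\}$. Put $a_0\coloneqq(0,1)$ and $a_j\coloneqq2^{-j/q}(1,-2^{-j})$ for $j\ge1$, and define $B\colon\ell^p\to\R^2$ by $Bz\coloneqq\sum_jz_ja_j$. Then $\E^\Lambda$ is a strongly local form on $W^{1,p}((0,1)^2)$ that satisfies \GC\ and is comparable to $\int\abs{\nabla u}^p\,dx$. We claim that $\Lambda$ is not $C^2$ on $\R^2\setminus\{0\}$.

The convex conjugate of $\Lambda/p$ is $U(\eta)=q^{-1}\sum_j\abs{a_j\cdot\eta}^q$. Both functions are differentiable, so $\nabla U$ and $\nabla\Lambda/p$ are inverse to each other. Let $\eta_0\coloneqq(0,1)$ and $\xi_0\coloneqq\nabla U(\eta_0)\neq0$. By \eqref{e:elem} with $q<2$ in place of $p$,
\[
\abs{\nabla U(\eta)-\nabla U(\eta_0)}\le C\abs{\eta-\eta_0}\sum_j\abs{a_j\cdot\eta_0}^{q-2}\abs{a_j}^2,
\]
and the sum is at most $1+2\sum_{j\ge1}2^{-j(q-1)}<\infty$. Hence $\abs{\xi-\xi_0}\le C'\abs{\nabla\Lambda(\xi)-\nabla\Lambda(\xi_0)}$ for all $\xi$, so the Hessian of $\Lambda$ at $\xi_0$ is invertible. If $\Lambda$ were $C^2$ near $\xi_0$, then $\nabla U$ would be Lipschitz near $\eta_0$ by the inverse function theorem. But every term of $U$ is convex, so keeping only the $j$-th one gives
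\[
\partial_1U(2^{-j}+s,1)-\partial_1U(2^{-j},1)\ge2^{-j}s^{q-1}\quad\text{for all }j\ge1,\ s>0.
\]
Thus $\nabla U$ is not Lipschitz near any of the points $(2^{-j},1)$, which tend to $\eta_0$. This proves the claim.
\end{example}

\begin{example}[No second Fr\'echet derivative]\label{ex:frechet}
Let $p>2$ and $I=\{0,1,2,\dots\}$. Let $r_1,r_2,\dots$ be independent uniform signs on a probability space $(\Omega,\mathbb P)$. On $L^p(\mathbb P)\oplus_p\ell^p$ define
\[
B(Z,s)\coloneqq\bigl(\mathbb E[Z],\ (\mathbb E[Zr_j]+s_j/j)_{j\ge1}\bigr).
\]
Let $e_j$ be the unit vectors of $\R^I$. We have $\Lambda(e_0)=1$, and $\Lambda(e_j)\le1$ for $j\ge1$. Taking $Z=1$, and using $\norm Z_p\ge\abs{\mathbb E[Z]}$ for the lower bound, we get
\[
1\le\Lambda(e_0+te_j)\le1+\abs{jt}^p.
\]
So the first and second variations at $e_0$ vanish in every direction $e_j$ with $j\ge1$. If $\E^\Lambda$ were twice Fr\'echet differentiable at the coordinate function $x_0$, Taylor's formula would give $\sup_j\Lambda(e_0+te_j)=1+o(t^2)$.

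Fix $0<t\le1$. The choice $Z=1+tr_j$ shows that $\Lambda(e_0+te_j)\le2^p$, so we need only consider pairs $(Z,s)$ with $\abs{s_j}\le3$. For such a pair with $B(Z,s)=e_0+te_j$, Bessel's inequality gives $\norm Z_p^2\ge\norm Z_2^2\ge1+(t-s_j/j)^2$. Hence
\[
\liminf_{j\to\infty}\Lambda(e_0+te_j)\ge(1+t^2)^{p/2}\ge1+t^2.
\]
So $\E^\Lambda$ satisfies \GC\ and is not twice Fr\'echet differentiable at $x_0$.
\end{example}

\begin{example}[Clarkson's inequality alone]\label{ex:clarkson}
Let $p\neq2$, $I=\{1,2\}$ and $\Lambda(\xi)\coloneqq\norm\xi_{p'}^p$. The classical Clarkson inequality for $\ell^{p'}$ \cite{Cla36} says that
\[
\Lambda(\xi+\zeta)+\Lambda(\xi-\zeta)\le2\bigl(\Lambda(\xi)^{1/(p-1)}+\Lambda(\zeta)^{1/(p-1)}\bigr)^{p-1}
\]
for $p>2$, and that the reverse holds for $p<2$. Integrating, with Minkowski's inequality or its reverse, gives $p$-Clarkson's inequality for $\E^\Lambda$. The form is strongly local and Markovian, and $\E^\Lambda(u\vee v)+\E^\Lambda(u\wedge v)=\E^\Lambda(u)+\E^\Lambda(v)$. However,
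\[
\E^\Lambda(x_1+tx_2;x_2)=(1+t^{p'})^{p-2}\,t^{1/(p-1)}\quad\text{for }t\ge0.
\]
For $p>2$, the derivative therefore has no H\"older exponent above $\frac1{p-1}$. For $p<2$, \eqref{e:mono} fails. In both cases \GC\ fails.
\end{example}

\section{Self-similar \texorpdfstring{$p$}{p}-energy forms}\label{sec:ss}

In this section we prove Theorem \ref{thm:intro-ss}. We fix a self-similar structure $(K,S,\{F_i\}_{i\in S})$ with $K$ connected and $\#S\ge2$, and use the standard notation of \cite[Chapter 1]{Kig01}. Thus $\Sigma=S^\N$, $\chi\colon\Sigma\to K$ is the coding map, and $W_k=S^k$. For a word $w=w_1\dots w_k$ we have the map $F_w$, the cell $K_w=F_w(K)$ and the cylinder $\Sigma_w$, and $[\omega]_k\in W_k$ is the initial word of $\omega\in\Sigma$. The boundary $V_0$ is non-empty, and $K_w\cap K_v=F_w(V_0)\cap F_v(V_0)$ for distinct $w,v\in W_k$. It is finite in the p.-c.f.\ case. We regard $\F$ as a subspace of $\R^K$.

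\begin{assum}\label{assum:ss}
$\F$ is a linear subspace of $C(K)$ containing the constants, and $\E^{1/p}$ is a seminorm on $\F$ vanishing on them. There are $\rho_i>1$ for $i\in S$, and $C_0>0$, such that the following hold.
\begin{enumerate}[(A1)]
\item $\F=\{f\in C(K)\mid f\circ F_i\in\F\text{ for all }i\}$, and $\E(f)=\sum_i\rho_i\E(f\circ F_i)$ for $f\in\F$.
\item $\osc_K[f]^p\le C_0\E(f)$ for $f\in\F$.
\item If $f_j\in\F$ converge uniformly to $f$ and $\liminf_j\E(f_j)<\infty$, then $f\in\F$ and $\E(f)\le\liminf_j\E(f_j)$.
\item If $f,g\in\F$, then $fg\in\F$ and $\E(fg)\le C_0\bigl(\norm f_{\sup}^p\E(g)+\norm g_{\sup}^p\E(f)\bigr)$.
\end{enumerate}
\end{assum}

Put $\rho_w\coloneqq\rho_{w_1}\cdots\rho_{w_k}$. By (A1) and Kolmogorov's extension theorem, each $f\in\F$ has a measure on $\Sigma$ that gives $\Sigma_w$ the mass $\rho_w\E(f\circ F_w)$. Its image under $\chi$ is the \emph{energy measure} $\Gamma\langle f\rangle$.

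\begin{thm}\label{thm:ss}
Suppose that Assumption \ref{assum:ss} and one of the following hold:
\begin{enumerate}[\upshape(i)]
\item the self-similar structure is p.-c.f.;
\item $p\le2$;
\item $p>2$ and $\sum_{i\in S}\rho_i^{-2/(p-2)}<1$.
\end{enumerate}
Then $(\E,\F)$ satisfies \NC, and so does $(\Gamma\langle\cdot\rangle(A),\F)$ for every Borel set $A\subseteq K$.
\end{thm}

\begin{example}\label{ex:ss}
\begin{enumerate}[(1)]
\item In the p.-c.f.\ case, let $E$ be the $p$-th power of any norm on $\R^{V_0}$ modulo constants. Let $V_1\coloneqq\bigcup_iF_i(V_0)$, and suppose that $E$ is the trace on $V_0$ of the functional $u\mapsto\sum_i\rho_iE(u\circ F_i|_{V_0})$ on $\R^{V_1}$, with all $\rho_i>1$. Let $\E(f)$ be the non-decreasing limit of $\sum_{w\in W_k}\rho_wE(f\circ F_w|_{V_0})$, and let $\F\coloneqq\{f\in C(K)\mid\E(f)<\infty\}$. This is the construction of \cite{HPS04,CGQ22}.

Then (A1) is immediate, and (A3) holds because $\E$ is a supremum of continuous functionals. Condition (A4) holds because $E$ is comparable to $\osc_{V_0}[\,\cdot\,]^p$. Since $K$ is connected, $\osc_{F_w(V_1)}[f]^p\le C\rho_w^{-1}\E(f)$, and summing a geometric series gives (A2).

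\item Let $K$ be a generalized Sierpi\'nski carpet, and let $p$ exceed its Ahlfors regular conformal dimension. By \cite[Corollary 9.4]{KS}, there is a self-similar $p$-resistance form with constant weight $\sigma_p>1$ on the Sobolev space $\mathcal W^p\subseteq C(K)$. Let $\E$ be any $p$-energy form on $\mathcal W^p$ that is comparable to it and self-similar with the same weight.

Conditions (A2) and (A4) are unaffected by passing to a comparable form, and (A3) follows from the reflexivity of $\mathcal W^p$ \cite[Theorem 8.16]{KS}. In terms of the Hausdorff dimension $d_{\mathrm f}$ and the $p$-walk dimension $d_{\mathrm w,p}$, the inequality in (iii) reads $d_{\mathrm f}<2d_{\mathrm w,p}/p$. Since $d_{\mathrm w,p}>p$ \cite[Theorem 9.8]{KS}, Theorem \ref{thm:ss} applies whenever $d_{\mathrm f}\le2$, and so to all planar carpets.
\end{enumerate}
\end{example}

\begin{rmk}\label{rmk:square}
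For $p>2$, the forms of Examples \ref{ex:C2} and \ref{ex:clarkson} satisfy Assumption \ref{assum:ss} on the closed unit square, with four maps and $\rho_i=2^{p-2}$. There $\sum_i\rho_i^{-2/(p-2)}=1$, and the conclusion of Theorem \ref{thm:ss} fails.
\end{rmk}

\subsection{Energy densities and the chain rule}

Fix $f=(f_1,\dots,f_n)\in\F^n$, and let $\nu$ be the measure on $\Sigma$ with $\nu(\Sigma_w)=\rho_w\sum_j\E(f_j\circ F_w)$. For $a\in\R^n$ and $\nu$-a.e.\ $\omega$, define
\[
\Lambda_{k,\omega}(a)\coloneqq\frac{\rho_w\E(a\cdot f\circ F_w)}{\nu(\Sigma_w)},\qquad w=[\omega]_k.
\]
The function $\Lambda_{k,\omega}^{1/p}$ is a seminorm bounded by $\norm\cdot_1$. For each $a$, the sequence $(\Lambda_{k,\cdot}(a))_k$ is a bounded martingale by (A1). Applying the martingale convergence theorem for rational $a$, we see that for $\nu$-a.e.\ $\omega$ the functions $\Lambda_{k,\omega}$ converge locally uniformly to some $\Lambda_\omega$, and $\Lambda_\omega^{1/p}$ is again a seminorm.

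Fix $x_0\in K$ and put $y_w\coloneqq f(F_w(x_0))$. By (A2),
\begin{equation}\label{e:osc}
\osc_{K_w}[f_j]^p\le C_0\,\nu(\Sigma_w)/\rho_w.
\end{equation}

\begin{lem}[Chain rule]\label{lem:chain}
If $\psi\in C^1(\R^n)$, then $\psi(f)\in\F$, and for every word $v$,
\begin{equation}\label{e:chain}
\rho_v\E(\psi(f)\circ F_v)=\int_{\Sigma_v}\Lambda_\omega\bigl(\nabla\psi(f(\chi(\omega)))\bigr)\,\nu(d\omega).
\end{equation}
\end{lem}

\begin{proof}
First let $\psi$ be a polynomial, so that $\psi(f)\in\F$ by (A4). For $w\in W_k$ put $g_w\coloneqq f\circ F_w-y_w$. By \eqref{e:osc}, $\delta_k\coloneqq\max_{w\in W_k}\norm{g_w}_{\sup}\to0$. The remainder
\[
r_w\coloneqq\psi(f)\circ F_w-\psi(y_w)-\nabla\psi(y_w)\cdot g_w
\]
is a linear combination of monomials in $g_w$ of degrees between $2$ and $\deg\psi$, with coefficients bounded uniformly in $w$. So (A4) gives $\rho_w\E(r_w)\le C\delta_k^p\,\nu(\Sigma_w)$. Sum over the words $w\in W_k$ that extend $v$, and use (A1) and Minkowski's inequality. We find that the $p$-th roots of
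\[
\rho_v\E(\psi(f)\circ F_v)\qquad\text{and}\qquad\int_{\Sigma_v}\Lambda_{k,\omega}\bigl(\nabla\psi(y_{[\omega]_k})\bigr)\,\nu(d\omega)
\]
differ by $O(\delta_k)$. Dominated convergence yields \eqref{e:chain}.

For general $\psi$, take polynomials $\psi_j\to\psi$ in $C^1$ on a cube containing $f(K)$. By the polynomial case and (A3), $\psi(f)\in\F$ and
\[
\E(\psi(f)-\psi_j(f))\le\liminf_{l\to\infty}\E(\psi_l(f)-\psi_j(f))\to0\quad\text{as }j\to\infty.
\]
So \eqref{e:chain} passes to the limit.
\end{proof}

\subsection{Energy densities have rank one}

The following lemma is due to Alberti, Cs\"ornyei and Preiss \cite{ACP05}. We include its short proof.

\begin{lem}\label{lem:ACP}
Let $Z\subseteq\R^2$ be compact and Lebesgue null, and let $\delta>0$. Then there are $\psi_1,\psi_2\in C^\infty(\R^2)$ with $\abs{\psi_i}\le\delta$ and $\abs{\nabla\psi_i}\le2$, such that $\partial_1\psi_1+\partial_2\psi_2\ge1$ on $Z$.
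\end{lem}

\begin{proof}
Consider the closed squares of the grid of mesh $r$ that meet $Z$, and let $\ell$ be their number. They cover a neighbourhood of $Z$, and $\ell r^2\to0$ as $r\to0$. Order their centres by declaring $(x,y)\preceq(x',y')$ if $x'-x\ge\abs{y'-y}$. A chain lies on the graph of a $1$-Lipschitz function of $x$, and an antichain lies on the graph of a $1$-Lipschitz function of $y$. Remove chains with more than $\sqrt\ell$ elements for as long as possible; there are at most $\sqrt\ell$ of them. Sorting the remaining points by height splits them into at most $\sqrt\ell$ antichains.

The squares whose centres were removed lie in strips $\{\abs{y-b_j(x)}\le r\}$, where there are at most $\sqrt\ell$ functions $b_j$ and each is $1$-Lipschitz. Passing to their pointwise order statistics, we may assume $b_1\le b_2\le\cdots$. Define $1$-Lipschitz functions by $a_1\coloneqq b_1-r$ and $a_j\coloneqq(b_j-r)\vee(a_{j-1}+2r)$. The strips $\{a_j(x)\le y\le a_j(x)+2r\}$ have disjoint interiors and cover the previous strips. Put
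\[
\psi_2(x,y)\coloneqq\sum_j\bigl((y-a_j(x))^+\wedge2r\bigr).
\]
Then $0\le\psi_2\le2r\sqrt\ell$. Almost everywhere, $\abs{\partial_1\psi_2}\le1$ and $\partial_2\psi_2$ is the indicator function of the union of the new strips. Define $\psi_1$ in the same way from the antichains, with $x$ and $y$ exchanged. Then $\partial_1\psi_1+\partial_2\psi_2\ge1$ a.e.\ near $Z$. It remains to take $r$ small and to mollify.
\end{proof}

\begin{prop}\label{prop:rank}
Under the hypotheses of Theorem \ref{thm:ss}, if $n=2$, then for $\nu$-a.e.\ $\omega$ the seminorm $\Lambda_\omega^{1/p}$ is not a norm.
\end{prop}

\begin{proof}[Proof in cases \textup{(ii)} and \textup{(iii)}]
By \eqref{e:osc}, the area of $Z\coloneqq f(K)$ is at most
\[
C\sum_{w\in W_k}\bigl(\nu(\Sigma_w)/\rho_w\bigr)^{2/p}.
\]
In case (ii) this sum is at most $\nu(\Sigma)^{2/p}(\min_i\rho_i)^{-2k/p}$. In case (iii), H\"older's inequality bounds it by $\nu(\Sigma)^{2/p}\bigl(\sum_i\rho_i^{-2/(p-2)}\bigr)^{k(p-2)/p}$. So $Z$ is null.

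Let $\psi_1^j,\psi_2^j$ be given by Lemma \ref{lem:ACP} with $\delta=1/j$, and put $\zeta_i^j\coloneqq\nabla\psi_i^j\circ f\circ\chi$. These functions are bounded in $L^2(\nu)$. By Mazur's lemma we may replace the pairs $(\psi^j_1,\psi^j_2)$ by convex combinations of later ones, so that $\zeta_i^j$ converges $\nu$-a.e.\ to some $\zeta_i$ for $i=1,2$. The matrix with rows $\zeta_1,\zeta_2$ has trace at least one, so these vectors are not both zero.

Since $\psi_i^l(f)\to0$ uniformly as $l\to\infty$, (A3) and Lemma \ref{lem:chain} give
\[
\int\Lambda_\omega(\zeta_i^j)\,d\nu=\E(\psi_i^j(f))\le\liminf_{l\to\infty}\E\bigl(\psi_i^j(f)-\psi_i^l(f)\bigr)=\int\Lambda_\omega(\zeta_i^j-\zeta_i)\,d\nu.
\]
Letting $j\to\infty$, we get $\Lambda_\omega(\zeta_i(\omega))=0$ for $\nu$-a.e.\ $\omega$ and $i=1,2$.
\end{proof}

\begin{proof}[Proof in case \textup{(i)}]
For $g\in\F$, let $\E^0(g)\coloneqq\inf\{\E(\tilde g)\mid\tilde g\in\F,\ \tilde g|_{V_0}=g|_{V_0}\}\le\E(g)$. Its $p$-th root is a seminorm that depends only on $g|_{V_0}$. As $V_0$ is finite, $\E^0(g)\le C\max_{V_0}\abs g^p$.

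\emph{Step 1: functions are almost minimizing on small cells.} We claim that
\begin{equation}\label{e:almostmin}
\lim_{k\to\infty}\sum_{w\in W_k}\rho_w\E^0(g\circ F_w)=\E(g)\quad\text{for all }g\in\F.
\end{equation}
Each sum is at most $\E(g)$. Choose $g_w\in\F$ equal to $g\circ F_w$ on $V_0$, with $\E(g_w)\le\E(g\circ F_w)$ and
\[
\sum_{w\in W_k}\rho_w\E(g_w)\le\sum_{w\in W_k}\rho_w\E^0(g\circ F_w)+\frac1k.
\]
Cells meet only in boundary points, so by (A1) there is $g^{(k)}\in\F$ with $g^{(k)}\circ F_w=g_w$ for all $w\in W_k$. By (A2), $\abs{g^{(k)}-g}\le2(C_0\E(g)/\rho_w)^{1/p}$ on $K_w$. Thus $g^{(k)}\to g$ uniformly, and (A3) gives \eqref{e:almostmin}.

\emph{Step 2: blow-up.} For $\nu$-a.e.\ $\omega$, and with $w=[\omega]_k$, put
\[
s_k\coloneqq(\nu(\Sigma_w)/\rho_w)^{1/p},\qquad f^{(k)}\coloneqq s_k^{-1}(f\circ F_w-y_w).
\]
Then $\E(a\cdot f^{(k)})=\Lambda_{k,\omega}(a)$, and by \eqref{e:osc} the maps $f^{(k)}$ take values in a fixed ball. By \eqref{e:almostmin} for $g=a\cdot f$, the non-negative function $\omega\mapsto\E(a\cdot f^{(k)})-\E^0(a\cdot f^{(k)})$ tends to $0$ in $L^1(\nu)$. Passing to a subsequence of $k$, we get, for $\nu$-a.e.\ $\omega$,
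\begin{equation}\label{e:blow1}
\E^0(a\cdot f^{(k)})\to\Lambda_\omega(a)\quad\text{for all }a\in\mathbb Q^2.
\end{equation}
Next apply the martingale convergence theorem to the functions $\omega'\mapsto\abs{\Lambda_{\omega'}(a)-r}$ with $a$ and $r$ rational. Since the $\Lambda_{\omega'}$ are equicontinuous on bounded sets, this gives, for $\nu$-a.e.\ $\omega$,
\begin{equation}\label{e:blow2}
\frac1{\nu(\Sigma_{[\omega]_k})}\int_{\Sigma_{[\omega]_k}}\sup_{\abs a\le1}\abs{\Lambda_{\omega'}(a)-\Lambda_\omega(a)}\,\nu(d\omega')\to0.
\end{equation}

Fix $\omega$ satisfying \eqref{e:blow1} and \eqref{e:blow2}, and write $\Lambda\coloneqq\Lambda_\omega$. Let $\theta_k$ be the image of the normalized restriction of $\nu$ to $\Sigma_w$ under $\omega'\mapsto s_k^{-1}(f(\chi(\omega'))-y_w)$. Along a further subsequence, $\theta_k$ converges weakly to a compactly supported probability measure $\theta$ on $\R^2$, and $f^{(k)}(x)$ converges for each $x\in V_0$. Let $Y\subseteq\R^2$ be the finite set of these limits. For $\psi\in C^1(\R^2)$, apply Lemma \ref{lem:chain} on $\Sigma_w$ to the function $y\mapsto s_k\psi((y-y_w)/s_k)$. Together with \eqref{e:blow2}, this gives
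\begin{equation}\label{e:blow3}
\E(\psi(f^{(k)}))\to\int\Lambda(\nabla\psi)\,d\theta.
\end{equation}

Let $P$ be a polynomial vanishing on $Y$, so that $\E^0(P(f^{(k)}))\to0$. For $a\in\mathbb Q^2$ and $t\in\R$, \eqref{e:blow1}, \eqref{e:blow3} and $\E^0\le\E$ yield
\begin{equation}\label{e:minimal}
\Lambda(a)=\lim_k\E^0\bigl(a\cdot f^{(k)}+tP(f^{(k)})\bigr)\le\int\Lambda(a+t\nabla P)\,d\theta.
\end{equation}
By continuity, the inequality between the outer terms holds for all $a\in\R^2$.

\emph{Step 3: $\Lambda^{1/p}$ is not a norm.} Suppose that it is. If the convex function $\Lambda$ is differentiable at $a$, then differentiating \eqref{e:minimal} at $t=0$ gives $\nabla\Lambda(a)\cdot\int\nabla P\,d\theta=0$. These vectors $\nabla\Lambda(a)$ span $\R^2$. Otherwise $\Lambda$ would be invariant under translation by some $b\ne0$, and then $\Lambda(b)=0$. Hence $\int\nabla P\,d\theta=0$ for every polynomial vanishing on $Y$. So there are $c(y)=(c_1(y),c_2(y))\in\R^2$ such that
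\begin{equation}\label{e:quad}
\int\nabla P\,d\theta=\sum_{y\in Y}P(y)\,c(y)\quad\text{for all polynomials }P.
\end{equation}
Use the first component of \eqref{e:quad} for $\partial_2P$ and the second for $\partial_1P$. The two left sides agree, so
\[
\sum_{y\in Y}\bigl(c_1(y)\partial_2P(y)-c_2(y)\partial_1P(y)\bigr)=0.
\]
The gradients of a polynomial at the points of $Y$ can be prescribed arbitrarily, so every $c(y)$ is zero. Taking $P(y)=y_1$ in \eqref{e:quad} now gives $\theta(\R^2)=0$, a contradiction.
\end{proof}

\subsection{The normal \texorpdfstring{$p$}{p}-contraction property}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $f\in\F^n$. If $G\colon\R^n\to\R$ is Lipschitz, its mollifications $G_j$ have $\sup_j\E(G_j(f))<\infty$ by Lemma \ref{lem:chain}. So $G(f)\in\F$ by (A3), and $\F$ is Lipschitz stable.

Let $\nu^{ij}\le\nu$ and $\Lambda^{ij}_\omega$ be the measure and the densities of the pair $(f_i,f_j)$. For $\nu$-a.e.\ $\omega$, the restriction of $\Lambda_\omega$ to the span of $e_i,e_j$ equals $(d\nu^{ij}/d\nu)(\omega)\,\Lambda^{ij}_\omega$. By Proposition \ref{prop:rank}, any two basis vectors are therefore linearly dependent modulo the kernel of $\Lambda_\omega$. So this kernel has codimension at most one, and
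\[
\Lambda_\omega(a)=\abs{a\cdot\xi(\omega)}^p
\]
for some $\xi(\omega)\in\R^n$. This vector is unique up to sign and can be chosen measurably.

Now take $f=(u,v)$, where $u\in\F^{n_1}$ and $v\in\F^{n_2}$ satisfy \eqref{e:NC}. All differences of points of $f(K)$ lie in the closed symmetric cone
\[
\mathcal C\coloneqq\{(a,b)\in\R^{n_1}\times\R^{n_2}\mid\norm b_p\le\norm a_p\}.
\]
We claim that $\xi\in\mathcal C$ $\nu$-a.e. Let $e\notin\mathcal C$ be a unit vector, and let $\pi$ be the orthogonal projection onto $e^\perp$. By compactness of the unit sphere, there is $L$ with $\abs{e\cdot z}\le L\abs{\pi z}$ for all $z\in\mathcal C$. The function
\[
G(y)\coloneqq\min_{z\in f(K)}\bigl(e\cdot z+L\abs{\pi(y-z)}\bigr)
\]
equals $e\cdot y$ on $f(K)$, and satisfies $\abs{G(y)-G(y')}\le L\abs{\pi(y-y')}$. Its mollifications $G_j$ thus satisfy $\abs{\nabla G_j\cdot z}\le L\abs{\pi z}$ for all $z$. By (A3) and Lemma \ref{lem:chain}, for every word $w$,
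\[
\int_{\Sigma_w}\abs{e\cdot\xi}^p\,d\nu=\rho_w\E(G(f)\circ F_w)\le\liminf_{j\to\infty}\rho_w\E(G_j(f)\circ F_w)\le L^p\int_{\Sigma_w}\abs{\pi\xi}^p\,d\nu.
\]
Hence $\nu$-a.e.\ $\xi$ avoids the open cone $\{z\mid\abs{e\cdot z}>L\abs{\pi z}\}$, which contains $e$. Countably many such cones cover the complement of $\mathcal C$, and the claim follows.

Write $\xi=(\xi_u,\xi_v)$. For every Borel set $A\subseteq K$, the claim gives
\[
\sum_l\Gamma\langle v_l\rangle(A)=\int_{\chi^{-1}(A)}\norm{\xi_v}_p^p\,d\nu\le\int_{\chi^{-1}(A)}\norm{\xi_u}_p^p\,d\nu=\sum_k\Gamma\langle u_k\rangle(A).
\]
This is \NC\ for $\Gamma\langle\cdot\rangle(A)$, and $A=K$ gives \NC\ for $\E$.
\end{proof}

The remaining assertions of Theorem \ref{thm:intro-ss} follow from Theorems \ref{thm:char} and \ref{thm:higher}, since \GC\ contains $p$-Clarkson's inequality \cite[Proposition 2.3]{KS}.

\end{document}
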